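\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\bar u}
\newcommand{\ph}{\varphi}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{A fixed-point proof of nonlinear stability for periodic traveling
waves of viscous conservation laws in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf MR Subject Classification}: 35B35.
\end{center}

\begin{abstract}
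Simplifying the analysis of Johnson and Zumbrun, we give a short,
self-contained proof that spectrally stable planar periodic waves of viscous
conservation laws are nonlinearly stable in dimensions $d=1,2$. The main
steps are a perturbation equation in exact divergence form, and an estimate
for the forced linear problem that recovers the derivative lost in this
equation. One application of the contraction principle, with the nonlinear
flux as the unknown, then gives the solution, its phase, and all decay rates
in both dimensions. For $d=2$, a loss of $t^\varepsilon$ in the original
rates is reduced to a logarithm.
\end{abstract}

\section{Introduction}

A periodic traveling wave of a viscous system of conservation laws has no
spectral gap, and a localized disturbance leaves behind a shift in phase that
decays slowly, if at all. Johnson and Zumbrun \cite{JZ1} showed that spectral
stability of the diffusive type introduced by Schneider \cite{S} nevertheless
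implies nonlinear stability, bounded for $d=1$ and asymptotic for $d=2$. We
reprove their theorems by showing that {\it the whole nonlinear problem is a
single contraction in a space of fluxes}.

To be more specific, let $\bu(x_1)$ be the wave and $L$ the linearized
operator. Shift the coordinate $x_1$ by a function $\ph(x,t)$, and let $V$ be
the perturbation in the shifted coordinates multiplied by the Jacobian. The
conservation law becomes
\begin{equation}\label{scheme}
(\partial_t-L)(V-\ph\bu')+\Div N=0,\qquad N=\cN(V,\nabla_{t,x}\ph),
\end{equation}
with $\cN$ of quadratic order. We solve the first equation for $(V,\ph)$,
given an arbitrary flux $N$. The second is then a fixed-point equation
for $N$.

Nonlinear stability was first obtained, for $d\ge3$, by Oh and Zumbrun
\cite{OZ}. The results of \cite{JZ1} were extended in \cite{JZ2} to waves
with a Jordan block at the spectral origin, and, for $d=1$, in \cite{JNRZ} to
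nonlocalized perturbations. Doubly periodic waves are treated in \cite{RW}.
A recurring difficulty is that the shift makes the equation quasilinear. In
\cite{JZ1,JZ2,JNRZ}, the resulting loss of derivatives is repaired by a
nonlinear damping estimate, which is combined with a local existence theory
and a continuous induction. Later variants draw the missing regularity from a
second perturbation variable, either unmodulated \cite{dRS,dR} or
forward-modulated \cite{Z}. Our method is closer to the global fixed-point
arguments with maximal regularity of Gallay and Scheel \cite{GS} and Scheel
and Wu \cite{SW} for reaction-diffusion systems, though we do not need their
normal forms.

\subsection{Equations and assumptions}

Let $d\in\{1,2\}$, and let $\bu$ be a nonconstant planar periodic traveling
wave of
\begin{equation}\label{law}
u_t+\sum_{j=1}^d\partial_jf^j(u)=\Delta u,
\qquad x\in\R^d,\quad u\in\mathcal U\subset\R^n,
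\end{equation}
where $\mathcal U$ is open. After a rotation, a change of frame and a
rescaling, $\bu=\bu(x_1)$ is stationary and has period one. Keeping the
labels of \cite{JZ1}, we assume:

\smallskip
(H1) $f^j\in C^{K+1}$ for an integer $K\ge4$.
\smallskip

\noindent
The profile equation $\bu''=f^1(\bu)'$ then gives $\bu\in C^{K+2}$.

\subsubsection{Linearized equations}

With $A^j:=df^j(\bu)\in C^K$, the linearized operator and its Bloch symbols
are
\[
L=\sum_j\partial_j(\partial_j-A^j),\qquad
L_\xi=\sum_j(\partial_j+i\xi_j)(\partial_j+i\xi_j-A^j).
\]
Here $\xi\in\mathcal B:=[-\pi,\pi]\times\R^{d-1}$, and $L_\xi$ acts on
functions of $x_1\in\T:=\R/\mathbb Z$. On $L^2(\T)$, each $L_\xi$ is
sectorial with compact resolvent. Differentiating the profile equation gives
$L_0\bu'=0$. For $\omega=\xi/|\xi|$ we have
\[
L_\xi=L_0+|\xi|L^1_\omega-|\xi|^2,\qquad
L^1_\omega=2i\omega_1\partial_1-i\sum_j\omega_jA^j .
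\]

\subsubsection{Bloch transform and stability conditions}

The Bloch transform and its inverse are
\[
\check g(\xi,x_1)=\sum_{k\in\mathbb Z}\int
e^{-i\xi\cdot(x+ke_1)}g(x+ke_1)\,dx_2,\qquad
g(x)=\frac1{(2\pi)^d}\int_{\mathcal B}e^{i\xi\cdot x}\check g(\xi,x_1)\,d\xi,
\]
the integral in $x_2$ being omitted if $d=1$. The transform turns
$\partial_j$ into $\partial_j+i\xi_j$ and $L$ into $L_\xi$. These formulas
and Parseval's identity give
\begin{equation}\label{bloch}
\begin{gathered}
|\check g|_{L^\infty(\mathcal B;L^1(\T))}\le|g|_{L^1},\qquad
|g|_{L^\infty}\le|\check g|_{L^1(\mathcal B;L^\infty(\T))},\\
|\check g|_{L^2(\mathcal B;L^2(\T))}=(2\pi)^{d/2}|g|_{L^2}.
\end{gathered}
\end{equation}

The spectral hypotheses are those of \cite{JZ1}.

\smallskip
(D1) The spectrum of $L_\xi$, $\xi\in\mathcal B$, lies in $\{\re\lambda<0\}$,
except for the eigenvalue $0$ of $L_0$.\footnote{In \cite{JZ1}, (D1) is
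displayed only for $\xi\ne0$. The condition on the nonzero spectrum of $L_0$
is tacit there, being the case $\xi=0$ of the semigroup bound that opens
\cite[\S2.1]{JZ1}. It is written out in \cite{JNRZ,RW}.}

(D2) There is $\theta>0$ such that $\re\sigma(L_\xi)\le-\theta|\xi|^2$ for
small $\xi$.

(D3) The eigenvalue $0$ of $L_0$ is semisimple, and $\Sigma:=\ker L_0$ has
dimension $n+1$.

(H3) For each unit vector $\omega$, the eigenvalues of
$B_\omega:=P_0L^1_\omega|_\Sigma$ are simple, $P_0$ being the spectral
projection of $L_0$ onto $\Sigma$.

\subsection{Main results}

Write $\wt t=1+t$ and
\[
\gamma_p=\frac d2\Big(1-\frac1p\Big),\qquad
\Lambda(t)=\begin{cases}\wt t^{1/2},&d=1,\\ \log(2+t),&d=2.\end{cases}
\]

\begin{theorem}\label{main}
Assume (H1), (H3) and (D1)--(D3). If $E_0:=|v_0|_{L^1\cap H^K}$ is small
enough, then the solution $\tilde u$ of \eqref{law} with data $\bu+v_0$ is
global, and there is a smooth function $\psi(x,t)$ such that, for all
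$t\ge0$, $2\le p\le\infty$ and $|\alpha|\ge1$,
\begin{equation}\label{mod}
\begin{aligned}
|\tilde u-\bu(x_1-\psi)|_{L^p}(t)&\le CE_0\wt t^{-\gamma_p},\\
|\tilde u-\bu(x_1-\psi)|_{H^K}(t)&\le CE_0\wt t^{-d/4},\\
|\partial_{t,x}^\alpha\psi|_{L^p}(t)
&\le C_\alpha E_0\Lambda(t)\wt t^{-\gamma_p-1/2},
\end{aligned}
\end{equation}
and
\begin{equation}\label{unmod}
\begin{aligned}
|\tilde u-\bu|_{L^p}(t)+|\psi|_{L^p}(t)&\le CE_0\Lambda(t)\wt t^{-\gamma_p},\\
|\tilde u-\bu|_{H^K}(t)+|\psi|_{H^K}(t)&\le CE_0\Lambda(t)\wt t^{-d/4}.
\end{aligned}
\end{equation}
Thus $\bu$ is boundedly stable from $L^1\cap H^K$ to $L^\infty$ if $d=1$, and
asymptotically stable from $L^1\cap H^K$ to $H^K$ if $d=2$.
\end{theorem}

\begin{remark}
These bounds include $\psi\in W^{K,\infty}(x,t)$ and the decay of
$(\psi_t,\psi_x)$ in $W^{K+1,p}$. For $d=1$ they give
\cite[Theorem 1.1]{JZ1}. For $d=2$ they give \cite[Theorem 1.2]{JZ1}, with
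$\log(2+t)$ in place of $(1+t)^\varepsilon$ and with $K\ge4$ in place of
$K\ge5$. The submersion hypothesis (H2) of \cite{JZ1} is not used.
\end{remark}

\subsection{Discussion and open problems}

Several ingredients are borrowed. Estimating the semigroup by \eqref{bloch}
and by perturbation theory along rays goes back to \cite{OZ}. From \cite{JZ1}
we take the shift of the argument of the solution (see also \cite{DSSS}), the
observation that conservation of mass singles out the mode $\bu'$, and the
definition of a phase by a Duhamel integral with a cutoff in time. The
divergence form in \eqref{scheme} is an instance of the Piola identity. For
$d=1$ it is a rearrangement of \cite[Lemma 4.1]{JZ1}, of a kind used also in
\cite{dR}. Closing a fixed point by maximal regularity is the strategy of
\cite{GS,SW}. No result of these papers is assumed below; we use only
textbook perturbation theory and parabolic theory.

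What is new is the formulation \eqref{scheme} as an equation for the flux, in
norms for which it is a contraction. Compared with the scheme of
\cite{JZ1,JNRZ} and its variants, this has four effects.
\begin{enumerate}
\item There is no nonlinear energy estimate, and no evolution equation for a
second perturbation variable. Regularity comes from the ordinary energy
inequality \eqref{energy} for the fixed linear operator $L$.
\item The phase is an explicit linear function of $N$. We therefore need
neither a local existence theory for a coupled system in $(V,\ph)$ nor a
continuous induction. The sharp $L^\infty$ rate is part of the norm and needs
no further bootstrap.
\item The source is exactly a spatial divergence. The time-differentiated
source of \cite[\S4]{JZ1} and the nondivergence remainder of \cite[\S5]{JZ1}
do not occur, so one argument covers both dimensions.
\item The bounds on the Green function and its derivatives are replaced by one
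low-frequency expansion, Lemma \ref{low}, and one convolution estimate,
\eqref{conv}.
\end{enumerate}

We do not treat the Jordan block case of \cite{JZ2}, or the asymptotics of
\cite{JNRZ}. We also leave open whether the logarithm is necessary for $d=2$.

\section{Basic linearized estimates}

We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of $t$, $\xi$ and
the data. The constant $\theta>0$ may decrease from line to line.

For small $\xi$, let
$P_\xi=\frac1{2\pi i}\oint(\zeta-L_\xi)^{-1}d\zeta$, the integral being over
a small fixed circle about $0$. This projection has rank $n+1$
\cite[Ch.~VII]{K}. For $\zeta$ on the circle and $-1\le k\le K$, the operator
$\zeta-L_0:H^{k+1}(\T)\to H^{k-1}(\T)$ is an injective compact perturbation
of $1-\partial_1^2$, hence invertible. So $P_\xi$ is analytic near $\xi=0$ as
a map $H^{k-1}\to H^{k+1}$. Iterating $P_\xi=P_\xi^2$, we find that
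\begin{equation}\label{smooth}
P_\xi:H^{-2}(\T)\to H^{K+1}(\T)
\quad\text{is bounded and analytic in $\xi$ near $0$.}
\end{equation}

Fix $r\in(0,\pi)$ small enough for \eqref{smooth} and the next two lemmas.
Let $\Pi$ be the projection whose Bloch symbol is $P_\xi$ for $|\xi|\le r$
and zero otherwise. It commutes with $L$ and is bounded from $L^2(\R^d)$ to
$H^{K+1}(\R^d)$.

\subsection{High-frequency bounds}

\begin{lemma}\label{high}
For $t>0$,
\[
|e^{tL}(1-\Pi)g|_{L^2}+t^{1/2}|e^{tL}(1-\Pi)\partial_jg|_{L^2}
\lesssim e^{-\theta t}|g|_{L^2}.
\]
\end{lemma}

\begin{proof}
On $\T$ we have $|(\nabla+i\xi)g|_{L^2}\ge|\xi||g|_{L^2}$ for
$\xi\in\mathcal B$. Integration by parts therefore gives
$\re(L_\xi g,g)\le(C-|\xi|^2/2)|g|_{L^2}^2$, so that
$\|e^{tL_\xi}\|\le e^{(C-|\xi|^2/2)t}$. This is uniform exponential decay for
large $\xi$.

For a sectorial operator the growth bound equals the spectral bound, and
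$e^{\tau L_\xi}$ is norm continuous in $\xi$ for fixed $\tau>0$; see
\cite[Ch.~1]{He} and \cite[Ch.~IX]{K}. By (D1) there is thus a $\tau$ with
$\|e^{\tau L_\xi}(1-P_\xi)\|<1/2$ at $\xi=0$, and hence for $|\xi|\le r$.
Likewise, each $\xi_0\neq0$ has a neighborhood on which
$\|e^{\tau L_\xi}\|<1/2$ for some $\tau=\tau(\xi_0)$. Compactness, the
semigroup law and Parseval's identity give the first bound.

Next, $\|e^{\tau L}\partial_j\|_{L^2\to L^2}\lesssim\tau^{-1/2}$ for
$\tau\le1$. This follows from the same bound for $e^{\tau\Delta}\partial_j$,
the formula
$e^{\tau L}=e^{\tau\Delta}
-\sum_k\int_0^\tau e^{(\tau-s)\Delta}\partial_kA^ke^{sL}ds$,
and the singular Gronwall inequality \cite[\S7.1]{He}. Taking
$\tau=\min(t,1)$ and composing with $e^{(t-\tau)L}(1-\Pi)$ gives the second
bound.
\end{proof}

\subsection{Low-frequency bounds}

The next lemma says that, to leading order, a divergence excites only the
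translational mode. For $G=(G^1,\dots,G^d)$ on $\T$, put
$\Div_\xi G=\partial_1G^1+i\sum_j\xi_jG^j$.

\begin{lemma}\label{low}
There are a bounded linear functional $\ell$ on $L^1(\T)$ and a continuous
function $\lambda_1$ on $0<|\xi|\le r$, with $|\lambda_1|\lesssim|\xi|$ and
$\re\lambda_1\le-\theta|\xi|^2$, such that for these $\xi$ and all $t\ge0$,
\begin{align}
|e^{tL_\xi}P_\xi g|_{H^{K+1}(\T)}
&\lesssim e^{-\theta|\xi|^2t}|g|_{L^1(\T)},\label{low1}\\
|e^{tL_\xi}P_\xi\Div_\xi G-e^{t\lambda_1(\xi)}\ell(G^1)\bu'|_{H^{K+1}(\T)}
&\lesssim|\xi|e^{-\theta|\xi|^2t}|G|_{L^1(\T)}.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Since $L_0g$ always has mean zero, the mean of $(\zeta-L_0)^{-1}g$ is
$\zeta^{-1}$ times that of $g$. Hence $P_0$ preserves means, and the mean
maps $\Sigma$ onto $\C^n$. By (D3) its kernel in $\Sigma$ is a line, which
must be $\C\bu'$. As $\partial_1:L^1(\T)\to H^{-2}(\T)$ is bounded, we obtain
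\begin{equation}\label{ell}
P_0\partial_1g=\ell(g)\bu'
\end{equation}
with $\ell$ bounded on $L^1(\T)$. Moreover,
$L^1_\omega\bu'=i\partial_1\big(2\omega_1\bu'-\sum_j\omega_jf^j(\bu)\big)$
is a derivative, so \eqref{ell} shows that $\bu'$ is an eigenvector of
$B_\omega$. Number the eigenprojections $\pi_1,\dots,\pi_{n+1}$ of $B_\omega$
so that $\pi_1\bu'=\bu'$.

The analytic families $R_\xi=P_\xi|_\Sigma$ and
$S_\xi=(P_0R_\xi)^{-1}P_0P_\xi$ satisfy $S_\xi R_\xi=1$ and
$R_\xi S_\xi=P_\xi$. Thus $e^{tL_\xi}P_\xi=R_\xi e^{tM_\xi}S_\xi$, where
$M_\xi=S_\xi L_\xi R_\xi$ acts on $\Sigma$. Since $L_0R_0=0$ and $S_0L_0=0$,
\[
M_\xi=|\xi|\big(B_\omega+O(|\xi|)\big).
\]
By (H3) and compactness of the unit sphere, the eigenvalues of $B_\omega$ are
uniformly separated. So $M_\xi$ has simple eigenvalues
$\lambda_j(\xi)=O(|\xi|)$ with eigenprojections $\pi_j+O(|\xi|)$, the $\pi_j$
are uniformly bounded, and $\lambda_1$ is continuous. By \eqref{smooth},
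\[
e^{tL_\xi}P_\xi=\sum_{j=1}^{n+1}e^{t\lambda_j(\xi)}\big(\pi_jP_0+O(|\xi|)\big)
\quad\text{as maps }H^{-2}(\T)\to H^{K+1}(\T).
\]
Now (D2) gives \eqref{low1}. It also gives \eqref{low2}, because
$\pi_jP_0\partial_1G^1=\delta_{1j}\ell(G^1)\bu'$ by \eqref{ell}.
\end{proof}

\section{Refined linearized estimates}

We turn to the forced problem
\begin{equation}\label{lin}
z_t-Lz+\Div N=0,\qquad z(0)=v_0 .
\end{equation}
Let $\cX$ be the Banach space of $W\in C([0,\infty);H^K)$, and $\cY$ that of
measurable $N$, for which the following (essential) suprema are finite:
\begin{align*}
\|W\|_\cX&=\sup_{t\ge0}\Big\{\wt t^{d/2}|W(t)|_{L^\infty}
+\wt t^{d/4}\big(|W(t)|_{H^K}+|W|_{L^2(t,t+1;H^{K+1})}\big)\Big\},\\
\|N\|_\cY&=\sup_{t\ge0}\Big\{\wt t^{d/2}|N(t)|_{L^1}
+\wt t^{3d/4}|N(t)|_{L^2}+\wt t^{d/4}|N|_{L^2(t,t+1;H^K)}\Big\}.
\end{align*}
We use these names for functions with any number of components. Elements of
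$\cX$ decay like a heat kernel, and $\cY$ is built to contain the product of
one such element with the gradient of another.

\begin{proposition}\label{linear}
For real $v_0\in L^1\cap H^K$ and $N\in\cY$, the solution of \eqref{lin} can
be written $z=V-\ph\bu'$, where $(V,\ph)$ is real and depends linearly on
$(v_0,N)$, and $\ph$ is smooth with $\ph(\cdot,0)=0$. With
$E=|v_0|_{L^1\cap H^K}+\|N\|_\cY$,
\begin{gather}
\|(V,\nabla_{t,x}\ph)\|_\cX\le C_0E,\label{Vbd}\\
|\ph(t)|_{L^p}+\wt t^{1/2}|\partial_{t,x}^\alpha\ph(t)|_{L^p}
\le C_\alpha E\Lambda(t)\wt t^{-\gamma_p}\label{phibd}
\end{gather}
for all $t\ge0$, $2\le p\le\infty$ and $|\alpha|\ge1$.
\end{proposition}

\begin{proof}
The operator $L-\Delta$ is bounded from $H^K$ to $H^{K-1}$, and
$\Div N\in L^2_{\rm loc}H^{K-1}$. Lions' theorem for coercive parabolic
problems \cite[Ch.~3]{LM}, in the triple $H^{K+1}\subset H^K\subset H^{K-1}$,
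gives a unique solution $z\in C([0,\infty);H^K)\cap L^2_{\rm loc}H^{K+1}$
with $z_t\in L^2_{\rm loc}H^{K-1}$. This regularity justifies Duhamel's
formula and the energy identity used below.

\smallskip
{\it A convolution estimate.} For $|\xi|\le r$ and $m=0,1$, put
\begin{gather*}
k_m(\xi,t)=|\xi|^me^{-\theta|\xi|^2t}+e^{-t},\qquad
\nu(\xi,s)=|\check N(\xi,\cdot,s)|_{L^1(\T)},\\
I_m(\xi,t)=\int_0^tk_m(\xi,t-s)\nu(\xi,s)\,ds .
\end{gather*}
We claim that for $p\in\{2,\infty\}$, with conjugate exponent $p'$,
\begin{equation}\label{conv}
|I_m(t)|_{L^{p'}(\xi)}\lesssim E\Lambda(t)\wt t^{-\gamma_p-m/2}.
\end{equation}
Indeed, $|k_m(t)|_{L^q}\lesssim\wt t^{-d/(2q)-m/2}$ for $1\le q\le\infty$,
while \eqref{bloch} gives $|\nu(s)|_{L^\infty}\le E\wt s^{-d/2}$ and
$|\nu(s)|_{L^2}\lesssim E\wt s^{-3d/4}$. Use the first bound on $\nu$ for
$s\le t/2$ and the second for $s\ge t/2$. With $a=\gamma_p+m/2-d/4$,
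H\"older's inequality yields
\[
|I_m(t)|_{L^{p'}}\lesssim
E\wt t^{-\gamma_p-m/2}\int_0^{t/2}\wt s^{-d/2}ds
+E\wt t^{-3d/4}\int_{t/2}^t\wt{t-s}^{-a}ds .
\]
The first integral is $O(\Lambda(t))$. If $a<1$, the second term is
$O(E\wt t^{-\gamma_p-m/2}\wt t^{1-d/2})$. The only other case is
$(d,p,m)=(2,\infty,1)$, where $a=1$ and this term is
$O(E\wt t^{-3/2}\log(2+t))$. This proves \eqref{conv}.

\smallskip
{\it The phase.} Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$, and define
\[
\ph(x,t)=\frac1{(2\pi)^d}\int_{|\xi|\le r}e^{i\xi\cdot x}\int_0^t
\chi(t-s)e^{(t-s)\lambda_1(\xi)}\,
\ell\big(\check N^1(\xi,\cdot,s)\big)\,ds\,d\xi .
\]
The inner integral is $O(I_0)$. Because of $\chi$, we may differentiate any
number of times in $(t,x)$ without boundary terms. Each derivative either
produces a factor $O(|\xi|)$ or falls on $\chi$, which restricts the integral
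to $t-s\le1$. After at least one differentiation the $\xi$-integrand is
therefore $O(I_1)$. So \eqref{bloch} and \eqref{conv} give \eqref{phibd} for
$p=2,\infty$, and interpolation gives the other $p$. Since
$\Lambda(t)\lesssim\wt t^{1/2}$, it follows that
$\|\nabla_{t,x}\ph\|_\cX\lesssim E$.

It remains to bound $V:=z+\ph\bu'=w+h$, where $w=\Pi z+\ph\bu'$ and
$h=(1-\Pi)z$.

\smallskip
{\it Low frequencies.} The transform $\check w$ is supported in $|\xi|\le r$,
where
\[
\check w(t)=e^{tL_\xi}P_\xi\check v_0-\int_0^t
\Big(e^{(t-s)L_\xi}P_\xi\Div_\xi\check N(s)
-\chi(t-s)e^{(t-s)\lambda_1}\ell(\check N^1(s))\bu'\Big)ds .
\]
By Lemma \ref{low} and $|1-\chi(t)|\lesssim e^{-t}$, we have
$|\check w|_{H^{K+1}(\T)}\lesssim Ek_0+I_1$. Hence \eqref{bloch} and
\eqref{conv} give $|w(t)|_{H^{K+1}}\lesssim E\wt t^{-d/4}$ and
$|w(t)|_{L^\infty}\lesssim E\wt t^{-d/2}$. Thus $\|w\|_\cX\lesssim E$.

\smallskip
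{\it High frequencies.} We have $h_t=Lh-(1-\Pi)\Div N$, and by Lemma
\ref{high},
\[
|h(t)|_{L^2}\lesssim Ee^{-\theta t}
+E\int_0^t(t-s)^{-1/2}e^{-\theta(t-s)}\wt s^{-3d/4}ds
\lesssim E\wt t^{-3d/4}.
\]
Normalize $|g|_{H^k}=|(1-\Delta)^{k/2}g|_{L^2}$. Pairing the equation with
$h$ in $H^K$ gives
\[
\frac12\frac d{dt}|h|_{H^K}^2+|h|_{H^{K+1}}^2
\le C|h|_{H^{K+1}}\big(|h|_{H^K}+|N|_{H^K}\big).
\]
By Young's inequality and the interpolation inequality
$|h|_{H^K}\le\varepsilon|h|_{H^{K+1}}+C_\varepsilon|h|_{L^2}$,
\begin{equation}\label{energy}
\frac d{dt}|h|_{H^K}^2+|h|_{H^{K+1}}^2
\le C\big(|h|_{L^2}^2+|N|_{H^K}^2\big).
\end{equation}
The integral of the right side over $[t,t+1]$ is $O(E^2\wt t^{-d/2})$. Since
$|h|_{H^{K+1}}\ge|h|_{H^K}$, Gronwall's inequality gives
$|h(t)|_{H^K}\lesssim E\wt t^{-d/4}$. Integrating \eqref{energy} over
$[t,t+1]$ then gives the same bound for $|h|_{L^2(t,t+1;H^{K+1})}$. Finally,
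\[
|h|_{L^\infty}\lesssim|h|_{H^2}\le|h|_{L^2}^{1/2}|h|_{H^4}^{1/2}
\lesssim E\wt t^{-d/2}.
\]
Thus $\|h\|_\cX\lesssim E$, which proves \eqref{Vbd}. As $z$ and $\bu'$ are
real, we may replace $V$ and $\ph$ by their real parts.
\end{proof}

\section{Nonlinear stability in dimensions one and two}

\subsection{Nonlinear perturbation equations}

Let $\partial_0=\partial_t$, and let $\mu$ range over $0,\dots,d$. Given
$V$ and a smooth $\ph$ with $|\partial_1\ph|\le1/2$, put
\[
\ph_\mu=\partial_\mu\ph,\qquad J=1+\ph_1,\qquad
\beta_\mu=\ph_\mu/J,\qquad v=V/J .
\]
The map $\Phi(x,t)=(x+\ph(x,t)e_1,t)$ is a diffeomorphism with Jacobian $J$.
Define
\begin{gather*}
Q^j(v)=f^j(\bu+v)-f^j(\bu)-A^jv,\\
G^0=v,\qquad G^j=(A^j-\partial_j)v+Q^j(v)+\beta_j(\bu'+\partial_1v),
\end{gather*}
and let $\cN(V,\nabla_{t,x}\ph)$ have the components
\begin{equation}\label{N}
\begin{aligned}
\cN^j={}&Q^j(v)+\beta_j(\partial_1v-\ph_1\bu')+(\partial_j-A^j)(\ph_1v)\\
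&+\ph_1G^j-\delta_{1j}\sum_\mu\ph_\mu G^\mu .
\end{aligned}
\end{equation}

\begin{lemma}\label{identity}
Suppose that $v$, $v_t$, $\nabla v$ and $\nabla^2v$ are continuous, and that
$\bu+v$ takes values in $\mathcal U$. Then $\tilde u:=(\bu+v)\circ\Phi^{-1}$
and $z:=V-\ph\bu'$ satisfy
\begin{equation}\label{piola}
J\,\Big(\tilde u_t+\sum_j\partial_jf^j(\tilde u)-\Delta\tilde u\Big)\circ\Phi
=z_t-Lz+\Div\cN(V,\nabla_{t,x}\ph).
\end{equation}
\end{lemma}

\begin{proof}
For any function $g$, the chain rule gives
\begin{equation}\label{chain}
\big(\partial_\mu(g\circ\Phi^{-1})\big)\circ\Phi
=\partial_\mu g-\beta_\mu\partial_1g .
\end{equation}
Put $\bar F^0=\bu$ and $\bar F^j=f^j(\bu)-\partial_j\bu$. By \eqref{chain},
the density $\tilde u$ and the fluxes $f^j(\tilde u)-\partial_j\tilde u$,
composed with $\Phi$, are the functions $\bar F^\mu+G^\mu$. So the left side
of \eqref{piola} is
\[
\sum_\mu(J\partial_\mu-\ph_\mu\partial_1)(\bar F^\mu+G^\mu)
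=\sum_\mu\partial_\mu\big(JG^\mu-\ph\,\partial_1\bar F^\mu\big)
-\partial_1\sum_\mu\ph_\mu G^\mu,
\]
where we used $\partial_\mu J=\partial_1\ph_\mu$ and
$\sum_\mu\partial_\mu\bar F^\mu=0$. For $\mu=0$, the bracket on the right is
$z$. For $\mu=j$, since $\partial_1\bar F^j=(A^j-\partial_j)\bu'$, it is
\[
(A^j-\partial_j)(v-\ph\bu')+Q^j(v)+\beta_j(\bu'+\partial_1v)
-\ph_j\bu'+\ph_1G^j .
\]
Substituting $v-\ph\bu'=z-\ph_1v$ and $\ph_j=\beta_j(1+\ph_1)$ gives
\eqref{piola}.
\end{proof}

\subsection{Lipschitz estimate}

Formula \eqref{N} does not contain $\ph$ itself, so it defines $\cN(W)$ for
every small $W=(V,\ph_0,\dots,\ph_d)\in\cX$. Clearly $\cN(0)=0$.

\begin{lemma}\label{lip}
For small $\delta$, $\cN$ maps the ball $\|W\|_\cX\le\delta$ into $\cY$, with
a Lipschitz constant that tends to zero as $\delta\to0$.
\end{lemma}

\begin{proof}
H\"older's inequality and the algebra property of $H^K$ give
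\begin{equation}\label{prod}
\|ab\|_\cX+\|ab\|_\cY+\|a\,\partial_jb\|_\cY\lesssim\|a\|_\cX\|b\|_\cX,
\qquad
\|aN\|_\cY\lesssim\|a\|_\cX\|N\|_\cY .
\end{equation}
For instance, the $L^1$, $L^2$ and $H^K$ norms of $a\,\partial_jb$ are
bounded by $|a|_{L^2}|b|_{H^1}$, $|a|_{L^\infty}|b|_{H^1}$ and
$C|a|_{H^K}|b|_{H^{K+1}}$. Consequently
$\beta_\mu=\ph_\mu\sum_{k\ge0}(-\ph_1)^k$ and $v=V-\beta_1V$ are Lipschitz
functions of small $W$, with values in $\cX$, that vanish at $W=0$.

Each term of \eqref{N} is a component of $Q^j(v)$ or $aQ^j(v)$, or has the
form $c\,ab$ or $c\,a\,\partial_jb$. Here $a,b$ are components of
$(v,\ph_\mu,\beta_\mu)$, and $c(x_1)$ is a fixed periodic $C^K$ function,
hence a bounded multiplier on $\cY$. By \eqref{prod}, it suffices to prove
the lemma for the map $v\mapsto Q^j(v)$. We drop the index $j$.

Let $\|v\|_\cX,\|\tilde v\|_\cX\le\delta$ and $g=v-\tilde v$. Then
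\[
Q(v)-Q(\tilde v)=\int_0^1\big(df(\bu+y)-df(\bu)\big)g\,ds,
\qquad y=\tilde v+sg .
\]
The integrand is $O(|y||g|)$, so the $L^1$ and $L^2$ parts of its $\cY$ norm
are $O(\delta)\|g\|_\cX$. Its spatial derivatives of order at most $K$ are
sums of terms of two kinds, with bounded coefficients:
\[
\big(d^mf(\bu+y)-d^mf(\bu)\big)\partial^{\alpha_0}g
\qquad\text{and}\qquad
\partial^{\alpha_0}g\,\partial^{\alpha_1}y\cdots\partial^{\alpha_k}y,
\]
where $m\le K+1$, $k\ge1$ and $\sum_i|\alpha_i|\le K$. Terms of the first
kind have $L^2$ norm $o(1)|g|_{H^K}$ as $\delta\to0$, by uniform continuity
of $d^mf$ near the range of $\bu$. In a term of the second kind, all factors
but at most one carry no more than $K/2\le K-2$ derivatives. Bounding these
factors through $H^2\subset L^\infty$ gives the $L^2$ bound
$O(\delta)|g|_{H^K}$. Hence $\|Q(v)-Q(\tilde v)\|_\cY\le o(1)\|g\|_\cX$.
\end{proof}

\subsection{Nonlinear iteration}

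\begin{proof}[Proof of Theorem \ref{main}]
Let $W(v_0,N)=(V,\nabla_{t,x}\ph)$ be the linear map of Proposition
\ref{linear}. Choose $\delta\le1/2$ so that the Lipschitz constant in Lemma
\ref{lip} is at most $1/(2C_0)$, and let $E_0\le\delta/(2C_0)$. If
$\|N\|_\cY\le E_0$, then $\|W(v_0,N)\|_\cX\le2C_0E_0\le\delta$ by
\eqref{Vbd}. Hence
\[
N\longmapsto\cN\big(W(v_0,N)\big)
\]
maps the closed ball of radius $E_0$ in $\cY$ into itself, with Lipschitz
constant at most $1/2$. Let $N$ be its fixed point, and let $z,V,\ph,v$ be
the associated functions. They satisfy \eqref{phibd} with $E\le2E_0$, and
$\|v\|_\cX\lesssim E_0$.

By \eqref{N}, $N$ is continuous in time with values in $H^{K-1}$. So
\eqref{lin} gives $z\in C^1([0,\infty);H^{K-2})$, and $v$ has the regularity
required in Lemma \ref{identity}. Therefore
$\tilde u=(\bu+v)\circ\Phi^{-1}$ is a global classical solution of
\eqref{law}. Its initial value is $\bu+v_0$, because $\ph(\cdot,0)=0$.

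Put $\psi=\ph\circ\Phi^{-1}$. Then $\Phi^{-1}(x,t)=(x-\psi e_1,t)$, and so
\[
\tilde u-\bu(x_1-\psi)=v\circ\Phi^{-1}.
\]
We have $1/2\le J\le3/2$, and every derivative of $\beta_\mu$ is uniformly
bounded by \eqref{phibd}. Iterating \eqref{chain}, we find at each time that
$|g\circ\Phi^{-1}|_{L^p}\lesssim|g|_{L^p}$ and
\[
|\partial_{t,x}^\alpha(g\circ\Phi^{-1})|_{L^p}
\le C_\alpha\sum_{1\le|\alpha'|\le|\alpha|}|\partial_{t,x}^{\alpha'}g|_{L^p},
\qquad|\alpha|\ge1,
\]
with only spatial derivatives on the right if $\alpha$ is spatial. Taking
$g=v$, and interpolating between $L^2$ and $L^\infty$, gives the first two
bounds in \eqref{mod}. Taking $g=\ph$ gives all the bounds on $\psi$. The
remaining bounds in \eqref{unmod} follow from
\[
\tilde u-\bu=v\circ\Phi^{-1}-\psi\int_0^1\bu'(x_1-s\psi)\,ds,
\]
in which the integral is uniformly bounded in $W^{K,\infty}$.

Finally, $(\partial_t-\Delta)(\tilde u-\bu)$ is locally bounded in time with
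values in $H^{K-1}$, so $\tilde u-\bu\in C([0,\infty);H^K)$. Solutions of the
semilinear equation \eqref{law} are unique in this class, by the $L^2$ energy
estimate for the difference of two of them. Thus $\tilde u$ is the solution
with the given data.
\end{proof}

\end{document}
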